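# The congruence subgroup property fails for all non-abelian free solvable groups of rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi_{d,r}$ be the free solvable group of rank $d$ and derived length $r$. Ben-Ezra and Lubotzky proved that the congruence subgroup property fails for $\operatorname{Aut}(\Phi_{3,2})$. We prove that it fails for all $d\ge3$ and $r\ge2$, and that the congruence kernel is never finitely generated in this range. In rank three we show that $\operatorname{Aut}(\Phi_{3,r})$ maps onto a free abelian group of infinite rank. Hence this group is not finitely generated, and its congruence kernel is not second countable.

## 1. Introduction

For a finitely generated group $\Gamma$, the congruence kernel is
$$C(\Gamma)=\ker\big(\widehat{\operatorname{Aut}(\Gamma)}\to\operatorname{Aut}(\widehat\Gamma)\big).$$
The congruence subgroup property (CSP) means that $C(\Gamma)=1$. Write $\Phi_{d,r}=F_d/F_d^{(r)}$, and let $\widehat F_\omega$ be the free profinite group of countably infinite rank.

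### Previous results

* Classically, $C(\mathbb Z^2)\cong\widehat F_\omega$ and $C(\mathbb Z^d)=1$ for $d\ge3$. Free nilpotent groups have the same congruence kernels as their abelianizations [BL2].
* Ben-Ezra [B1] proved that $C(\Phi_{2,2})\cong\widehat F_\omega$.
* The main new theorem of Ben-Ezra and Lubotzky [BL1] is that $C(\Phi_{3,2})$ contains $\widehat F_\omega$. Their proof needs a finite group that is not involved in $\operatorname{Aut}(\widehat\Phi_{3,2})$. They show that no such group exists in derived length $r\ge3$.
* For $d\ge4$, Ben-Ezra proved that $C(\Phi_{d,2})$ is abelian [B3], and that the congruence kernel of the IA-subgroup is not finitely generated [B2]. He left open whether $C(\Phi_{d,2})$ is finitely generated, and even whether it is trivial [B3, §1].

To my knowledge, $(3,2)$ was the only pair with $d\ge3$ and $r\ge2$ for which the CSP had been decided.

A related problem of Mal'cev asks whether $\operatorname{Aut}(\Phi_{d,r})$ is finitely generated [OP, Problem (S1)]. Bachmuth and Mochizuki [BM] proved that it is not for $(d,r)=(3,2)$. For $d,r\ge3$, non-tame automorphisms were known to exist [GuL, Sh].

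### New results

**Theorem A.** *Let $d\ge3$ and $r\ge2$. Every finite abelian group is a continuous quotient of $C(\Phi_{d,r})$. In particular, $C(\Phi_{d,r})$ is not topologically finitely generated.*

Thus a free solvable group of finite rank at least three has the CSP if and only if it is abelian. The case $r=2$ answers both questions of Ben-Ezra.

**Theorem B.** *For every $r\ge2$, the group $\operatorname{Aut}(\Phi_{3,r})$ maps onto a free abelian group of countably infinite rank. The group $C(\Phi_{3,r})$ maps continuously onto $\widehat{\mathbb Z}^{\mathfrak c}$, where $\mathfrak c=2^{\aleph_0}$.*

This answers Mal'cev's finite generation question negatively in rank three, for every derived length $r\geq 2$. It also shows that $C(\Phi_{3,2})$, unlike $C(\Phi_{2,2})$, is too large to embed in $\widehat F_\omega$.

**Theorem C.** *For $r=2,3,4$, the group $C(\Phi_{3,r})$ contains $\widehat F_\omega$.*

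The case $r=2$ is the theorem of [BL1]. I do not prove Theorem C for $r\ge5$, and I do not settle the conjecture of [BL1, §5] about rank two.

### Method

All three proofs use homomorphisms from a subgroup of $SL_2(\mathbb Z[t])$ to the automorphisms acting trivially modulo the last derived subgroup.

Theorems A and C detect their images in arithmetic representations, following the idea of Grunewald and Lubotzky [GL]. The use of $K$-theory of polynomial rings to produce congruence kernels goes back to [KN, B2].

Theorem B uses trees, as in [BM], and matrices of the kind studied in [GMV, KM]. Its new ingredient is an invariant of paths in a family of trees, integrated over the family with respect to Euler characteristic.

## 2. A supply of automorphisms

Fix $d\ge3$ and $r\ge2$. Put
$$G=\Phi_{d,r},\qquad H=G/G^{(r-1)},\qquad \Lambda=\mathbb ZH,\qquad \mathcal A=\operatorname{Aut}(G),\qquad C=C(G).$$
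The free generators are $x_1,\dots,x_d$. Automorphisms act on the right.

For a characteristic subgroup $K\le G$ of finite index, let $\mathcal A(K)=\ker(\mathcal A\to\operatorname{Aut}(G/K))$. Then $C$ is the intersection of the closures of the groups $\mathcal A(K)$ in $\widehat{\mathcal A}$. Suppose that $\mathcal A_1\le\mathcal A$ contains some $\mathcal A(K)$, and that $\Theta$ is a homomorphism from $\mathcal A_1$ to a finite group. Then $C\le\widehat{\mathcal A}_1$, and compactness gives
$$\widehat\Theta(C)=\bigcap_{\mathcal A(K)\le\mathcal A_1}\Theta(\mathcal A(K)).\tag{1}$$

Let $\sigma$ be the column with entries $x_i-1$. The Magnus embedding [RS] identifies $G$ with
$$\{(h,m)\in H\times\Lambda^d:m\sigma=h-1\},\qquad (h,m)(h',m')=(hh',m+hm').$$
Here $m$ is a row, and $x_i$ corresponds to $(x_i,e_i)$.

For $\varphi\in\mathcal A$, let $J_\varphi$ be the matrix whose $i$-th row is the second coordinate of $x_i^\varphi$. Checking on generators gives
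$$(h,m)^\varphi=(h^\varphi,m^\varphi J_\varphi),\qquad J_{\varphi\psi}=J_\varphi^\psi J_\psi,\qquad J_\varphi\sigma=\sigma^\varphi.\tag{2}$$
Conversely, every $J\in GL_d(\Lambda)$ with $J\sigma=\sigma$ defines an automorphism $(h,m)\mapsto(h,mJ)$. We identify it with $J$.

We use two results of Gruenberg [Gr]. Free solvable groups are residually torsion-free nilpotent, and finitely generated torsion-free nilpotent groups are residually finite $q$-groups for every prime $q$. In particular $H$ is orderable, so $\Lambda$ is a domain.

Choose any
$$1\ne c\in\langle x_1,x_2\rangle^{(r-2)}\le H.$$
This is possible because $\langle x_1,x_2\rangle\cong\Phi_{2,r-1}$. The element $c$ lies in the abelian normal subgroup $H^{(r-2)}$.

**Lemma 1.** *There are matrices $P\in M_{2\times d}(\Lambda)$ and $U\in M_{d\times2}(\Lambda)$ with*
$$P\sigma=0,\qquad PU=aI_2,$$
*where $a$ is a product of some number $\ell$ of elements $hch^{-1}-1$, $h\in H$.*

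*Proof.* Let $S$ be the monoid of all such products. It is commutative and invariant under conjugation. Given $s\in S$ and $\lambda\in\Lambda$, the product $s'$ of the elements $hsh^{-1}$, for $h\in\operatorname{supp}\lambda$, satisfies $s'\lambda\in\Lambda s$. The symmetric statement also holds. So $S$ is a two-sided Ore set.

Since $c\in\langle x_1,x_2\rangle$, we have $c-1\in\Lambda(x_1-1)+\Lambda(x_2-1)$. Over $\Lambda_S$, row operations can therefore make the third entry of $\sigma$ equal to $1$, and then clear the other entries. Thus $T\sigma=e_3^{\mathsf T}$ for some $T\in GL_d(\Lambda_S)$.

Let $P_0$ consist of the first two rows of $T$, and $U_0$ of the first two columns of $T^{-1}$. Choose $s_1,s_2\in S$ such that $P=s_1P_0$ and $U=U_0s_2$ have entries in $\Lambda$. Then $P\sigma=0$ and $PU=s_1s_2I_2$. ∎

Let $\Sigma=\{g\in SL_2(\mathbb Z[t]):g(0)=I\}$. For $b\in\Lambda$, put $w=ab$. For $g=I+tX(t)\in\Sigma$, define
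$$\iota_b(g)=I_d+U\,b\,X(w)\,P.$$

**Lemma 2.** *The map $\iota_b$ is a homomorphism $\Sigma\to\mathcal A$, and*
$$P\,\iota_b(g)=g(w)P.\tag{3}$$
*If $g\equiv I\pmod N$ and $|G/K|$ divides the integer $N$, then $\iota_b(g)\in\mathcal A(K)$.*

*Proof.* We have $(I+tX)(I+tY)=I+t(X+Y+XtY)$. Since $PUb=wI_2$, it follows that $\iota_b$ is multiplicative. Also $\iota_b(g)\sigma=\sigma$, and (3) is immediate.

If $g\equiv I\pmod N$, the $i$-th row of $\iota_b(g)-I$ is $Nm_i$ with $m_i\sigma=0$. Hence $\iota_b(g)$ sends $x_i$ to $(1,m_i)^Nx_i\in Kx_i$. ∎

**Lemma 3.** *There is a torsion-free nilpotent quotient $\bar H$ of $H$, by a characteristic subgroup, such that $\bar H^{\mathrm{ab}}=\mathbb Z^d$ and the image of $c$ is central and nontrivial.*

*Proof.* Let $H_k$ be the largest torsion-free nilpotent quotient of $H$ of class at most $k$. Take the least $k\ge1$ for which $c$ survives in $H_k$. A positive power of $c$ lies in $\gamma_k(H)$, so it is central in $H_k$. Roots are unique in $H_k$, so $c$ is central there. Take $\bar H=H_k$. ∎

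## 3. Proof of Theorem A

Let $p$ be a prime and $n=p^j$ with $j\ge2$. Let $\zeta$ be a primitive $n$-th root of unity, and put $\mathcal O=\mathbb Z[\zeta]$ and $\mathfrak q=p^{j+1}\mathcal O$.

By Bass, Milnor and Serre [BMS, Theorems 3.6 and 4.1], there is a homomorphism
$$\kappa:K_1(\mathcal O,\mathfrak q)\to\mu_n$$
with the following property. On a matrix in $SL_2(\mathcal O,\mathfrak q)$ with first row $(\alpha,\beta)$, $\beta\ne0$, its value is the power residue symbol $\left(\frac\beta\alpha\right)_n$. Their map is defined on $SK_1(\mathcal O,\mathfrak q)$, which is a direct factor of $K_1(\mathcal O,\mathfrak q)$.

We also need Vaserstein's identity. If $Y,Z$ are rectangular matrices over $\mathcal O$, the entries of $Y$ lie in $\mathfrak q$, and $I+YZ$ is invertible, then
$$\kappa(I+YZ)=\kappa(I+ZY).\tag{4}$$
Indeed, $\begin{pmatrix}I+YZ&Y\\0&I\end{pmatrix}$ and $\begin{pmatrix}I&Y\\0&I+ZY\end{pmatrix}$ are conjugate by $\begin{pmatrix}I&0\\Z&I\end{pmatrix}$.

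**Lemma 4.** *Let $\tau=u^n\zeta$, where $u$ is a positive integer prime to $p$. For every positive multiple $N$ of $p^{j+1}$, there is $g\in\Sigma$ such that $g\equiv I\pmod N$ and $\kappa(g(\tau))$ has order $p^{j-1}$.*

*Proof.* Let $k$ be $p^2$ times the prime-to-$p$ part of $N$. Take a large even integer $L$ with $N\mid k^L$, and put
$$e=(kt^n)^L,\qquad f=1+kt^n,\qquad \alpha=1+(t-1)e,\qquad \beta=ef.$$
Then $\alpha\equiv1\pmod e$ and $\alpha\equiv t\pmod f$. Since $t$ is a unit modulo $f$, the polynomials $\alpha$ and $e^2f$ generate the unit ideal. Choose $\gamma,\delta\in\mathbb Z[t]$ with $\alpha\delta-\beta e\gamma=1$. The matrix
$$g=\begin{pmatrix}\alpha&\beta\\e\gamma&\delta\end{pmatrix}$$
is congruent to $I$ modulo $e$. Hence $g\in\Sigma$ and $g\equiv I\pmod N$.

The numbers $E=e(\tau)$ and $F=f(\tau)$ are positive rational integers, and $\operatorname{ord}_p(F-1)=2$. For $L$ large, $\alpha(\tau)$ is an $n$-th power in the completion of $\mathbb Q(\zeta)$ above $p$. This number field has no real place. The power reciprocity law therefore gives
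$$\left(\frac{EF}{\alpha(\tau)}\right)_n
=\prod_{\mathfrak p\mid EF,\ \mathfrak p\nmid p}\left(\frac{\alpha(\tau)}{\mathfrak p}\right)_n^{\operatorname{ord}_{\mathfrak p}(EF)}
=\left(\frac{\tau}{F}\right)_n
=\left(\frac{\zeta}{F}\right)_n
=\zeta^{(F^{\phi(n)}-1)/n}.$$
The second equality uses $\alpha(\tau)\equiv1\pmod E$ and $\alpha(\tau)\equiv\tau\pmod F$. Finally, $\operatorname{ord}_p(F^{\phi(n)}-1)=2+(j-1)$, also for $p=2$. So the last exponent has $p$-adic valuation one. ∎

*Proof of Theorem A.* Fix a prime $p$ and an integer $s\ge1$. We show that $C$ maps onto $(\mathbb Z/p^s)^s$. This suffices, because surjections onto finite groups of coprime orders combine to a surjection onto their product.

**The representations.** Choose distinct primes $q_1,\dots,q_s$ different from $p$. The group $\bar H$ has a finite $q_i$-group quotient in which $c$ survives. Factoring out the central subgroup generated by $c^{q_i}$ gives a quotient $Q_i$ in which the image $c_i$ of $c$ is central of order $q_i$. The ring
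$$S_i=\mathbb ZQ_i/(1+c_i+\dots+c_i^{q_i-1})$$
is additively free of some rank $n_i>0$. Choose $j$ with $j-1\ge s+\operatorname{ord}_p(n_i)$ for all $i$, and use the notation above.

Map $H$ onto a cyclic group $\langle z\rangle$ of order $n$, sending $x_3$ to $z$ and the other generators to $1$. This map kills $c$. By coprimality, $H$ maps onto
$$Q=Q_1\times\dots\times Q_s\times\langle z\rangle.$$
Let $Q$ act on $S_i\otimes\mathcal O$, with $Q_i$ acting by left multiplication, $z$ by $\zeta$, and the other factors trivially. This defines $\rho_i:\Lambda\to M_{n_i}(\mathcal O)$, and $\rho_i(a)$ is multiplication by $(c_i-1)^\ell$.

In $S_i$, the element $c_i-1$ divides $q_i$. Put $u_i=q_i^{\ell+1}$, and choose $y_i\in\mathbb Z[c_i]$ such that $(c_i-1)^{\ell+1}y_i=u_i^n$ in $S_i$. Lift $(c_i-1)y_iz\in\mathbb ZQ$ to $b_i\in\Lambda$. With $\tau_i=u_i^n\zeta$, we have
$$\rho_i(ab_i)=\tau_iI,\qquad \rho_{i'}(b_i)=0\quad(i'\ne i).\tag{5}$$

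**The finite quotient.** The Magnus embedding gives homomorphisms from $G$ to the finite groups $M_{n_i}(\mathcal O/\mathfrak q)^d\rtimes Q$. Let $\mathcal A_1$ consist of the automorphisms that leave all these homomorphisms unchanged. It contains some $\mathcal A(K)$.

For $\varphi\in\mathcal A_1$ we have $\rho_i(\lambda^\varphi)=\rho_i(\lambda)$ for all $\lambda\in\Lambda$, and $\rho_i(J_\varphi)\equiv I\pmod{\mathfrak q}$. By (2),
$$\Theta:\mathcal A_1\to\mu_n^s,\qquad \Theta(\varphi)=\big(\kappa(\rho_i(J_\varphi))\big)_i$$
is a homomorphism.

Take any $\mathcal A(K)\le\mathcal A_1$ and any $i$. Apply Lemma 4 with $\tau=\tau_i$ and $N=p^{j+1}|G/K|$, and put $\varphi=\iota_{b_i}(g)$. By Lemma 2, $\varphi\in\mathcal A(K)$. By (5), all coordinates of $\Theta(\varphi)$ except the $i$-th are trivial.

Apply (4) with $Y=\rho_i(Ub_iX(ab_i))$ and $Z=\rho_i(P)$. The $i$-th coordinate is then
$$\kappa\big(g(\tau_iI_{n_i})\big)=\kappa(g(\tau_i))^{n_i},$$
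which has order at least $p^s$.

Thus $\Theta(\mathcal A(K))$ contains $(\mu_{p^s})^s$ for every such $K$. By (1), so does $\widehat\Theta(C)$. Every subgroup of a finite abelian group is isomorphic to a quotient of it, so $C$ maps onto $(\mathbb Z/p^s)^s$. ∎

## 4. Proof of Theorem B

Now let $d=3$. The ring $R=\mathbb Z\bar H$ is a Noetherian domain, graded by $\bar H^{\mathrm{ab}}=\mathbb Z^3$. Let $D$ be its skew field of fractions. We keep the names $\sigma,J_\varphi,P,U,c,a$ for the images of these objects over $R$. In particular, $a=(c-1)^\ell$ is now central and nonzero. Put
$$M=\{m\in R^3:m\sigma=0\},\qquad V=\{m\in D^3:m\sigma=0\}.$$
The left $D$-space $V$ has dimension two. By (2), $\mathcal A$ acts semilinearly on $M$ and $V$ by $m\cdot\varphi=m^\varphi J_\varphi$.

### 4.1. The type of a module

Let $B$ be the ring obtained from $R$ by inverting the central elements $c^\varphi-1$, for all $\varphi\in\mathcal A$. Define the **type** of a left $R$-module $W$ to be the nonnegative generator of
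$$\operatorname{Ann}_{\mathbb Z}\operatorname{Ext}^1_B(B\otimes_RW,B).$$
Free modules have type $1$. Since $\mathcal A$ acts on $B$, the type is preserved by $\varphi$-semilinear isomorphisms.

Put $\pi=(c-1)^\ell(c+1)$.

**Lemma 5.** *For an odd prime $p$, the ideals $(p,\pi)$, $(p,\pi^2)$ and $(p^2,\pi)$ of $R$ have types $p$, $p$ and $p^2$, respectively.*

*Proof.* We first show that $B/(p,\pi)\ne0$. The centre $Z$ of $\bar H$ is free abelian of finite rank. Automorphisms preserve divisibility in $Z$. So either $c^\varphi=c^{\pm1}$, or $c$ and $c^\varphi$ are independent.

In both cases $c^\varphi-1$ is coprime to the nonunit $c+1$ in the unique factorization domain $\mathbb F_pZ$. Thus $c+1$ divides no product of the elements $c^\varphi-1$. This remains true in $\mathbb F_p\bar H$, which is free over $\mathbb F_pZ$. Hence $B/(p,\pi)\neq0$.

The ring $B/pB$ is a domain in which $\pi\ne0$. Therefore $p^i,\pi^k$ is a central regular sequence for $i,k\geq1$. The Koszul resolution $0\to B\to B^2\to(p^i,\pi^k)B\to0$ gives
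$$\operatorname{Ext}^1_B((p^i,\pi^k)B,B)=B/(p^i,\pi^k).$$
This proves the first two assertions.

For the third, suppose that $p=p^2\alpha+\pi\beta$ in $B$. Then $\beta\in pB$, and cancelling $p$ gives $1\in(p,\pi)B$. This is a contradiction. ∎

### 4.2. A cocycle from a family of trees

Let $0\ne v\in\operatorname{Hom}(\bar H,\mathbb Q)=\mathbb Q^3$. For $\lambda\in R$, let $\deg_v\lambda$ be the maximum of $v$ on the support of $\lambda$. Then $-\deg_v$ extends to a discrete valuation of $D$. The degree of a row means the maximum degree of its entries.

A **$v$-norm** on $V$ is a function of the form
$$\nu(\lambda_1m_1+\lambda_2m_2)=\max(\deg_v\lambda_1+s_1,\ \deg_v\lambda_2+s_2),$$
where $m_1,m_2$ is a basis and $s_1,s_2\in\mathbb R$. An example is $\nu_v(m)=\deg_vm$. To see this, use $m\sigma=0$ to eliminate a coordinate at which $\sigma$ has maximal degree.

We use the standard description of the Bruhat–Tits tree, which holds over skew fields [Se, II.1; BT]:

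* The $v$-norms modulo additive constants are the points of a simplicial tree.
* The balls of a norm form a chain of lattices. This chain depends only on the vertex or open edge containing the norm.
* As $s$ runs through $\mathbb R$, the class of $\max(\nu,\nu'+s)$ moves monotonically along the geodesic from $\nu$ to $\nu'$.

A $v$-norm $\nu$ filters $M$. The associated graded group
$$\operatorname{gr}_\nu M=\bigoplus_{u\in\mathbb R}\{m\in M:\nu(m)\le u\}\big/\{m\in M:\nu(m)<u\}$$
is an $R$-module, on which $h\in\bar H$ raises degrees by $v(h)$. Call its type the type of $\nu$. As an ungraded module it depends only on the chain of balls. So each vertex and each open edge has a type.

Let $\mathbb E$ be the free abelian group with basis $\mathbf e_p$, indexed by the odd primes. List the types of the successive vertices and open edges on the geodesic from $\nu$ to $\nu'$. Define $\Omega(\nu,\nu')\in\mathbb E$ by adding $\mathbf e_p$ for each consecutive pair $(p^2,p)$, and $-\mathbf e_p$ for each consecutive pair $(p,p^2)$.

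This is the sum of an antisymmetric edge function along a path in the barycentric subdivision of a tree. Hence
$$\Omega(\nu,\nu'')=\Omega(\nu,\nu')+\Omega(\nu',\nu'').\tag{6}$$

Define left actions of $\mathcal A$ by $(\varphi v)(h)=v(h^\varphi)$ and $(\varphi\nu)(m)=\nu(m\cdot\varphi)$. Then $\varphi$ maps the tree of $v$ isomorphically to the tree of $\varphi v$. It preserves types, since $\operatorname{gr}_{\varphi\nu}M$ and $\operatorname{gr}_\nu M$ are $\varphi$-semilinearly isomorphic. So it preserves $\Omega$.

Set
$$f_\varphi(v)=\Omega(\nu_v,\ \varphi\nu_{\varphi^{-1}v}),\qquad f_\varphi(0)=0.$$
From (6) we obtain
$$f_{\varphi\psi}(v)=f_\varphi(v)+f_\psi(\varphi^{-1}v).\tag{7}$$

### 4.3. Integrating the cocycle

An *arrangement* means a finite set of rational linear hyperplanes. Its *faces* are the nonempty sets on which each defining linear form has a prescribed sign $+$, $0$ or $-$.

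Write $R=\bigoplus_{\alpha\in\mathbb Z^3}R_\alpha$. For $\omega=(v,s_1,\dots,s_k)\in\mathbb R^{3+k}$, give $R_\alpha e_i\subset R^k$ the weight $v(\alpha)+s_i$. Let $\operatorname{in}_\omega\gamma$ be the top-weight part of $\gamma\in R^k$. For a left submodule $\Gamma\le R^k$, the top parts of its elements span a submodule $\operatorname{in}_\omega\Gamma$. This *initial module* is isomorphic to the associated graded module of $\Gamma$.

The next lemma is a version of the finiteness of the Gröbner fan [MR]. Its proof adapts the compactness argument of [Si].

**Lemma 6.** *For every left submodule $\Gamma\le R^k$, the module $\operatorname{in}_\omega\Gamma$ is constant on each face of some arrangement in $\mathbb R^{3+k}$.*

*Proof.* It suffices to treat each of the eight closed orthants for $v$. After inverting some generators, we may assume that all $v(x_i)\ge0$.

The ring $R^+=\bigoplus_{\alpha\in\mathbb N^3}R_\alpha$ is an iterated skew polynomial ring over the Noetherian ring $\mathbb Z[\bar H']$. So it is Noetherian. Put $\Gamma^+=\Gamma\cap(R^+)^k$.

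Call the pairs $(\alpha,i)\in\mathbb N^3\times\{1,\dots,k\}$ *places*. A *term order* is a translation-invariant total order on the places such that $(\alpha,i)\preceq(\alpha+\beta,i)$ for all $\beta\in\mathbb N^3$. By Dickson's lemma it is a well-order. Each nonzero element of $\Gamma^+$ then has a leading place $(\alpha,i)$ and a leading component in $R_\alpha e_i$.

Let $I_\prec$ be the $R^+$-module generated by these leading components. Choose a finite set $\mathcal G\subset\Gamma^+$ whose leading components generate $I_\prec$, that is, a Gröbner basis. For $0\ne\gamma\in\Gamma^+$, we can cancel the leading component by subtracting elements $\lambda g$ that have the same leading place as $\gamma$, with $\lambda\in R^+$ homogeneous and $g\in\mathcal G$. Call this a reduction step.

Suppose that another term order $\prec'$ selects the same leading places on $\mathcal G$. We claim that $\mathcal G$ is also a Gröbner basis for $\prec'$. Otherwise, some $\gamma\in\Gamma^+$ has its $\prec'$-leading component outside $I_\prec$. Choose such a $\gamma$ whose $\prec$-leading place $\mathbf t$ is $\prec$-minimal. Its $\prec'$-leading place is strictly $\prec'$-larger than $\mathbf t$. A reduction step for $\prec$ changes only places $\preceq'\mathbf t$. It therefore preserves the $\prec'$-leading component and lowers the $\prec$-leading place. This contradicts minimality.

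The term orders form a closed, hence compact, subset of the product space of binary relations on the places. By the claim, a Gröbner basis for one order serves for a neighbourhood of that order. A finite union of them is therefore a Gröbner basis $\mathcal G$ for every term order.

Given $\omega$, order the places by weight and break ties by a fixed term order. Repeated reduction writes each $\gamma\in\Gamma^+$ as a finite sum of elements $\lambda g$, each of weight at most that of $\gamma$. Every element of $\Gamma$ has an $\bar H$-translate in $\Gamma^+$. Consequently
$$\operatorname{in}_\omega\Gamma=\sum_{g\in\mathcal G}R\operatorname{in}_\omega g.$$
The right side depends only on finitely many comparisons between weights of places. ∎

**Lemma 7.** *For each $\varphi\in\mathcal A$, there is an arrangement in $\mathbb Q^3$ on whose faces $f_\varphi$ is constant.*

*Proof.* Put $J'=(J_\varphi)^{\varphi^{-1}}$. Then $(\varphi\nu_{\varphi^{-1}v})(m)=\deg_v(mJ')$. Apply Lemma 6 to
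$$\Gamma=\{(m,mJ'):m\in M\}\le R^6,\qquad \omega=(v,0,0,0,s,s,s).$$
It shows that the type of $\max(\nu_v,\varphi\nu_{\varphi^{-1}v}+s)$ is constant on the faces of an arrangement in $(v,s)$-space.

The hyperplanes of this arrangement have the form $l(v)=0$ or $s=l_i(v)$. In $v$-space, take the hyperplanes $l=0$, the hyperplanes $l_i=l_{i'}$, and the coordinate hyperplanes. On each resulting face, the sequence of types met as $s$ increases is constant. This sequence determines $f_\varphi(v)$. ∎

If $f:\mathbb Q^3\to\mathbb E$ is constant on the faces $F$ of an arrangement, its Euler integral is
$$\int f=\sum_F(-1)^{\dim F}f(F).$$
A new hyperplane that cuts a face replaces it by two faces of the same dimension and one face of dimension one less. So the integral does not depend on the arrangement. It is additive and invariant under $GL_3(\mathbb Z)$. By (7),
$$\theta:\mathcal A\to\mathbb E,\qquad \theta(\varphi)=\int f_\varphi$$
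is a homomorphism.

### 4.4. The homomorphism $\theta$ is surjective

Fix an odd prime $p$. Take $b=(c+1)x_3$, so that $w=\pi x_3$ in $R$. Put
$$g_p=\begin{pmatrix}1+pt&t^3\\p^3&1-pt+p^2t^2\end{pmatrix},\qquad \varphi=\iota_b\big(g_p\,g_p(0)^{-1}\big).$$
We claim that
$$f_\varphi(v)=\begin{cases}\mathbf e_p&\text{if }v(c)=0\text{ and }v(x_3)>0,\\0&\text{otherwise.}\end{cases}\tag{8}$$
The set in the first line is nonempty because $c\in\langle x_1,x_2\rangle$, and it is a single face of an arrangement. So (8) gives $\theta(\varphi)=\pm\mathbf e_p$, which proves surjectivity.

**The geodesic.** The automorphism $\varphi$ fixes $v$. By (6) and the invariance of $\Omega$, we have $f_\varphi(v)=\Omega(\nu,\varphi\nu)$ for every $v$-norm $\nu$. The rows of $P$ form a basis of $V$, so we may take $\nu(\xi P)=\deg_v\xi$ for $\xi\in D^2$. By (3), and since $g_p(0)\in SL_2(\mathbb Z)$,
$$(\varphi\nu)(\xi P)=\deg_v\eta,\qquad\text{where }\eta=\xi g_p(w).$$

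If $\deg_vw\le0$, then all entries of $g_p(w)^{\pm1}$ have degree at most zero. So $\varphi\nu=\nu$ and $f_\varphi(v)=0$, in agreement with (8).

Otherwise, rescale $v$ so that $\deg_vw=1$. This does not change $f_\varphi(v)$. The identities
$$\eta_2=\xi_1w^3+\xi_2(1-pw+p^2w^2),\qquad \xi_2=-\eta_1w^3+\eta_2(1+pw)$$
give
$$\nu=\max(\deg_v\xi_2,\ \deg_v\eta_2-3),\qquad \varphi\nu=\max(\deg_v\xi_2-3,\ \deg_v\eta_2).$$
Use $(\xi_2,\eta_2)$ as coordinates on $V$, with corresponding basis $\mathbf x,\mathbf y$. The geodesic from $\nu$ to $\varphi\nu$ consists of the norms
$$\max(\deg_v\xi_2,\ \deg_v\eta_2+s),\qquad -3\le s\le3.$$

**Replacing $M$ by an explicit module.** In these coordinates, $L=R^2P$ is
$$L=\{\xi_2\mathbf x+\eta_2\mathbf y:\ \xi_2,\eta_2\in R,\ \ \xi_2-\eta_2(1+pw)\in Rw^3\}.$$
If $m=\xi P\in M$, then $a\xi=mU\in R^2$. Thus $aM\subset L\subset M$. It follows that $\operatorname{gr}M/\operatorname{gr}L$ is killed by the top-degree part of $a$, which is central and invertible in $B$. So all types can be computed from the initial modules of $L$.

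**The case $v(c)\ne0$.** The top part of $w$ is plus or minus a group element. Since $w^3\mathbf x$ and $w^3\mathbf y$ lie in $L$, the initial module is $R\mathbf x\oplus R\mathbf y$ for every $s$. All types are $1$, and $f_\varphi(v)=0$.

**The case $v(c)=0$.** Now $v(x_3)=1$, the element $w$ is homogeneous for $v$, and $Rw^i=R\pi^i$. The polynomial $\pi$ in $c$ is monic with constant term $\pm1$. So $R/Rw$ has a $\mathbb Z$-basis represented by a set $\mathcal E$ of group elements. We obtain a decomposition into $v$-graded subgroups
$$R=Rw^3\oplus\bigoplus_{h\in\mathcal E}h(\mathbb Z+\mathbb Zw+\mathbb Zw^2).$$
Correspondingly,
$$L=Rw^3\mathbf x\oplus Rw^3\mathbf y\oplus\bigoplus_{h\in\mathcal E}hL_0,$$
where $L_0$ is the free abelian group with basis
$$l_0=(1+pw)\mathbf x+\mathbf y,\qquad l_1=(w+pw^2)\mathbf x+w\mathbf y,\qquad l_2=w^2\mathbf x+w^2\mathbf y.$$
Hence the initial module of $L$ is generated by $w^3\mathbf x$, $w^3\mathbf y$ and the top parts of the elements of $L_0$. Put also
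$$l_1'=l_1-pl_2=w\mathbf x+(w-pw^2)\mathbf y,\qquad l_0'=l_0-pl_1'=\mathbf x+(1-pw+p^2w^2)\mathbf y.$$

The weights of $w^i\mathbf x$ and $w^i\mathbf y$ are $i$ and $i+s$. Each row of the table gives a basis of $L_0$ whose top parts are linearly independent over $\mathbb Z$. These top parts therefore span all top parts of elements of $L_0$. A term in square brackets is present only at the included endpoint of the range.

| Range | Basis of $L_0$ | Top parts | Initial module of $L$ |
|---|---|---|---|
| $s\le-2$ | $l_0',l_1',l_2$ | $\mathbf x\,[+p^2w^2\mathbf y],\ \ w\mathbf x,\ \ w^2\mathbf x$ | $R(\mathbf x\,[+p^2w^2\mathbf y])\oplus Rw^3\mathbf y$ |
| $-2<s\le-1$ | $l_0',l_1',l_2$ | $p^2w^2\mathbf y,\ \ w\mathbf x\,[-pw^2\mathbf y],\ \ w^2\mathbf x$ | $Rw(\mathbf x\,[-pw\mathbf y])\oplus(p^2,\pi)w^2\mathbf y$ |
| $-1<s<0$ | $l_0,l_1',l_2$ | $pw\mathbf x,\ \ -pw^2\mathbf y,\ \ w^2\mathbf x$ | $(p,\pi)w\mathbf x\oplus(p,\pi)w^2\mathbf y$ |
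| $0\le s<1$ | $l_0,l_1,l_2$ | $pw\mathbf x,\ \ pw^2\mathbf x,\ \ w^2\mathbf y\,[+w^2\mathbf x]$ | $(p,\pi^2)w\mathbf x\oplus Rw^2(\mathbf y\,[+\mathbf x])$ |
| $s\ge1$ | $l_0,l_1,l_2$ | $\mathbf y\,[+pw\mathbf x],\ \ w\mathbf y\,[+pw^2\mathbf x],\ \ w^2\mathbf y$ | $Rw^3\mathbf x\oplus R(\mathbf y\,[+pw\mathbf x])$ |

By Lemma 5, the five types are $1,\ p^2,\ p,\ p,\ 1$. Thus $f_\varphi(v)=\mathbf e_p$. This proves (8).

### 4.5. The congruence kernel

The surjection $\theta$ induces a surjection $\widehat\theta:\widehat{\mathcal A}\to\widehat{\mathbb E}$. The Pontryagin dual $\mathcal D$ of $\widehat{\mathbb E}$ is the torsion subgroup of $(\mathbb Q/\mathbb Z)^{\mathbb N}$. It is divisible, and each of its primary components has cardinality $\mathfrak c$.

A continuous character of $\widehat{\mathcal A}$ that vanishes on $C$ factors through one of the countably many finite groups $\mathcal A/\mathcal A(K)$. So the annihilator $\mathcal D_0\le\mathcal D$ of $\widehat\theta(C)$ is countable.

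The dual of $\widehat\theta(C)$ is $\mathcal D/\mathcal D_0$. This is again a divisible torsion group with every primary component of cardinality $\mathfrak c$. Hence it is a direct sum of $\mathfrak c$ copies of $\mathbb Q/\mathbb Z$, and $\widehat\theta(C)\cong\widehat{\mathbb Z}^{\mathfrak c}$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We use two known results.

1. There is a right-angled reflection group $W$ of hyperbolic $6$-space, commensurable with $SO(6,1;\mathbb Z)$, in which every finitely generated geometrically finite subgroup is an intersection of finite index subgroups [ALR, Theorem 3.1 and Lemma 3.4].
2. Every nontrivial closed normal subgroup of $\widehat F_2$ contains a copy of $\widehat F_\omega$ ([LD], as used in [BL1, §4]).

Let $d=3$. Let $\mathbb H$ be the rational Hamilton quaternion algebra and $\mathcal H$ its Hurwitz order. For $r=2,3,4$, let $T\le\mathcal H^\times$ be $\{\pm1\}$, $Q_8$ and $\mathcal H^\times\cong SL_2(\mathbb F_3)$, respectively. In each case $T$ is generated by two elements and $T^{(r-2)}=\{\pm1\}$.

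So there is a homomorphism $\rho:H\to T$ that is surjective on $\langle x_1,x_2\rangle$. In §2, choose $c$ with $\rho(c)=-1$, and take $b=2$. Then $\rho(w)$ is the integer $n=2(-2)^\ell$.

Let $\mathcal A_1$ be the finite index subgroup of $\mathcal A$ that fixes $\rho$. By (2), it acts linearly on the left $\mathbb H$-plane
$$\{m\in\mathbb H^3:m\rho(\sigma)=0\},$$
and it preserves the intersection of this plane with $\mathcal H^3$. The rows of $\rho(P)$ form a basis of the plane. We obtain a homomorphism $\mathcal A_1\to GL_2(\mathbb H)$ whose image preserves a $\mathbb Z$-lattice. By (3), it sends $\iota_b(g)$ to $g(n)$.

The group $GL_2(\mathbb H)$ acts on hermitian matrices $Y=\begin{pmatrix}s&q\\\bar q&s'\end{pmatrix}$ by $Y\mapsto gYg^*$. This action multiplies the quadratic form $q\bar q-ss'$ by a positive scalar. For elements of $\mathcal A_1$ the scalar is $1$, since they preserve a lattice of hermitian forms.

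This quadratic form is rationally equivalent to $\langle1,1,1,1,1,-1\rangle$. Adding one square gives a homomorphism
$$\psi:\mathcal A_1\to O(6,1;\mathbb Q)$$
whose image preserves a lattice. Hence $\mathcal A_2=\psi^{-1}(W)$ has finite index in $\mathcal A$.

Let $F\le\Sigma$ be generated by $\alpha=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ and $\beta=\begin{pmatrix}1&0\\t&1\end{pmatrix}$. Since $|n|\ge2$, their values at $t=n$ freely generate a subgroup of $PSL_2(\mathbb Z)$. So $F$ is free of rank two, and $\psi\iota_b$ maps it isomorphically onto a Fuchsian group preserving a totally geodesic plane. Its finite index subgroups are finitely generated Fuchsian groups, so they are geometrically finite.

By result 1, every finite index subgroup of $F\cap\iota_b^{-1}(\mathcal A_2)$ is the preimage in $F$ of a finite index subgroup of $\mathcal A_2$. Thus $\widehat F\to\widehat{\mathcal A}$ is injective.

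Let $\epsilon\in\widehat{\mathbb Z}$ have $2$-adic component $1$ and all other components $0$. Put
$$\gamma=[\alpha^\epsilon,\beta^{1-\epsilon}]\in\widehat F.$$
Sending $\alpha$ to a transposition and $\beta$ to a $3$-cycle in $S_3$ shows that $\gamma\ne1$.

Given $K$, put $N=|G/K|$ and choose an integer $k\equiv\epsilon\pmod N$. By Lemma 2, $\alpha^N$ and $\beta^N$ act trivially on $G/K$. So $\gamma$ acts on $G/K$ as $[\alpha^k,\beta^{1-k}]$ does. Since $k(1-k)\equiv0\pmod N$, this commutator is congruent to $I$ modulo $N$. By Lemma 2 it acts trivially.

Hence $\gamma\in C$, and $C\cap\widehat F$ is a nontrivial closed normal subgroup of $\widehat F$. By result 2, it contains $\widehat F_\omega$. ∎
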